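\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[round]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\Hl}{\underline H}
\DeclareMathOperator{\tr}{tr}

\title{Learning the optimal reconstruction of multivariate functional data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe $N$ independent random surfaces, each with errors at about $\m$ random points. We ask how closely one can approach the best reconstruction, the one that uses the true covariance. The regularity of the surfaces is anisotropic, may vary over the domain, and follows curved directions set by an unknown deformation. The covariance is otherwise arbitrary. For Gaussian surfaces we determine the minimax excess risk, up to a logarithmic factor, for all $N,\m\geq 1$. A single estimator attains it without knowing the regularity or the deformation. This gives the number of surfaces that is necessary and sufficient for matching the best risk with constant one. We also find the number needed for the anisotropic minimax rate, without assuming Gaussian surfaces. The main tool is an oracle inequality for kriging over an arbitrary finite family of covariances. As an application, a fractional Brownian sheet with unknown exponents and an unknown deformation of smoothness above two is efficiently reconstructed from one realization.
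\end{abstract}

\section{Introduction}\label{sec:intro}

In functional data analysis (FDA) the observation units are curves or surfaces, but only finitely many noisy values of each unit are recorded. See \citet{RS}. Recovering the units from these values is one of the basic tasks. If the covariance of the underlying random field were known, one would use the best linear predictor, also called kriging. For Gaussian data it is the best of all reconstructions, and we call it the \emph{oracle}. The covariance is unknown, but the replicates carry information about it. Much of FDA practice, following \citet{YMW}, rests on the idea that enough replicates make up for this ignorance. We ask how many are enough, and how much is lost with fewer.

We study these questions for multivariate functional data, that is, for fields on a domain of dimension $d\geq2$. \citet{KKP} showed how to learn the local regularity of such a field from its replicates. They used it to estimate the domain deformation of a multifractional Brownian sheet. They also used it to tune a kernel reconstruction with the anisotropic rate $\m^{-2\omega/(2\omega+1)}$, where $\m$ is the mean number of points per surface and $\omega$ is the effective smoothness. That reconstruction requires the directions of regularity to be the coordinate axes, so it does not cover general deformed fields. \citet{KW} allow for one unknown rotation. Moreover, a rate that is minimax over a regularity class can be far slower than the risk of the oracle for the field at hand.

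Our main contribution is the minimax rate of the \emph{regret}, the risk in excess of that of the oracle. Consider Gaussian fields $X=Z\circ A$, where $Z$ has effective smoothness $\omega$ and smallest directional exponent $\Hl$, and the deformation $A$ has smoothness $s$. Among such fields whose oracle risk is of order at most $\rho$, we prove that the minimax regret with $N$ surfaces is, up to a logarithmic factor,
\begin{equation}\label{eq:intro}
\Big(\m+\frac N\rho\Big)^{-\frac{2\omega}{2\omega+1}}+(N\m)^{-\frac{2s\Hl}{2s\Hl+d}} .
\end{equation}
The first term is the cost of the unknown covariance, and the second that of the unknown deformation. The result holds from sparse to dense designs, and down to $N=1$. One estimator attains it for all $\omega$, $\Hl$, $s$ and $\rho$. The upper bound comes from a general inequality: averaging kriging predictors over a family $\Theta$ of covariances costs at most $\log|\Theta|/(N\m)$, times a logarithm, in addition to an approximation error. Thus all $N\m$ measurements count, although those on one surface are strongly dependent.

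Minimax theory in FDA has mostly concerned population quantities. See \citet{CY} for the mean, and \citet{YY} for the covariance and the principal components. For individual curves, \citet{YMW} prove consistency of plug-in predictors under sparse sampling, and \citet{KL} study the prediction of missing fragments. \citet{GDM} let $\m$ grow, for differentiable curves, under conditions that require $N/\m^2\to\infty$. In spatial statistics, efficiency under a misspecified or estimated covariance is studied for one realization and structured models, see \citet{Stein}, \citet{PY} and \citet{Bachoc}. \citet{Baxter} bounds a cumulative logarithmic loss for learning a prior from several tasks. For one deterministic function, rates like the second term of \eqref{eq:intro} are known from the estimation of composite functions, see \citet{JLT} and \citet{BB}. Regret is the empirical Bayes criterion of \citet{Robbins}, see also \citet{IW}. To our knowledge, neither \eqref{eq:intro} nor the sample size thresholds it implies were known for anisotropic fields, even without deformation.

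Our results describe statistical limits. The estimator is a finite but exponentially large sum, and we do not provide a fast algorithm. The measurement errors are Gaussian, the risk is integrated over the domain, and a factor $\log^3(N\m)$ separates the upper and lower bounds.

Section \ref{sec:frame} presents the data, the oracle and the class of fields. The estimator is defined in Section \ref{sec:approach}. Section \ref{sec:results} contains the oracle inequality, the minimax regret and the sample size thresholds. Two examples are discussed in Section \ref{sec:ex}. The Appendix contains all the proofs, followed by three technical lemmas.

\section{The framework}\label{sec:frame}

Let $\cT=[0,1]^d$ with $d\geq2$, and fix a constant $\kappa\geq100$. Positive constants $c,C$ depend only on $\kappa$ and $d$, and may change from line to line. We write $\|\cdot\|$ for the $\mathbb L^2$ norm under Lebesgue measure on $\cT$ or $\cT^2$, and $|\cdot|$ for a Euclidean or Hilbert norm.

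\subsection{Data}

Let $X^{(1)},\dots,X^{(N)}$, $N\geq1$, be independent copies, called sheets, of a random field $X$ on $\cT$. We observe the pairs $(t^{(j)}_i,Y^{(j)}_i)$, where
\[
Y_i^{(j)}=X^{(j)}(t_i^{(j)})+\varepsilon_i^{(j)},\qquad 1\leq i\leq M_j,\quad 1\leq j\leq N .
\]

\noindent\textbf{Assumptions.}
\begin{enumerate}
\item[(H1)] The $M_j$ are Poisson variables with mean $\m\geq1$. The points $t_i^{(j)}$ have an unknown density $f$ with $1/\kappa\leq f\leq\kappa$. The errors are $\mathcal N(0,\sigma^2)$ with unknown $\sigma^2\in[1/\kappa,\kappa]$. All these variables and the sheets are mutually independent.
\item[(H2)] The field $X$ is measurable and centered, with a continuous covariance $K$. For all $t$, $K(t,t)\leq\kappa$ and $\EE\exp\{X^2(t)/(4\kappa)\}\leq2$.
\end{enumerate}
These assumptions are in force throughout. For Gaussian $X$, the last condition follows from $K(t,t)\leq \kappa$. The $M_j$ and the $t_i^{(j)}$ form the \emph{design}. We set
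\[
n=N\m,\qquad \ell=1+\log n .
\]

\subsection{The oracle and the regret}

By symmetry it suffices to reconstruct $X^{(1)}$. One may think of it as a new sheet, with the other $N-1$ as a learning sample. A reconstruction $\widetilde X$ is any measurable function of all the data, and its risk is
\[
\cR(\widetilde X)=\EE\int_\cT\{\widetilde X(t)-X^{(1)}(t)\}^2f(t)\,dt .
\]

A \emph{model} is a pair $\theta=(K_\theta,\sigma_\theta^2)$, where $K_\theta$ is a measurable covariance function with $K_\theta(t,t)\leq\kappa$, and $\sigma^2_\theta\in[1/\kappa,\kappa]$. The true model is $\theta_0=(K,\sigma^2)$. Let $\Sigma_\theta^{(j)}$ be the matrix with entries $K_\theta(t_i^{(j)},t_{i'}^{(j)})+\sigma_\theta^2\mathbf 1_{\{i=i'\}}$. The kriging predictor of $X^{(1)}$ under $\theta$ is
\[
X_\theta(t)=\big(K_\theta(t,t^{(1)}_i)\big)_{i\leq M_1}^\top\,\big(\Sigma^{(1)}_\theta\big)^{-1}Y^{(1)},
\]
with $X_\theta=0$ if $M_1=0$. The oracle is $X^*=X_{\theta_0}$, its risk is $\cR^*$, and the regret of $\widetilde X$ is
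\[
\mathcal E(\widetilde X)=\cR(\widetilde X)-\cR^* .
\]
No linear smoother with weights chosen from the design and the learning sample has a risk below $\cR^*$. If $X$ is Gaussian, $X^*(t)$ is the conditional mean of $X^{(1)}(t)$ given all the data. Then $\mathcal E(\widetilde X)=\EE\int(\widetilde X-X^*)^2f$ for every $\widetilde X$.

\subsection{A class of deformed anisotropic fields}

A map is called $s$-smooth if, for each component, the partial derivatives of order at most $\lceil s\rceil-1$ are bounded by $\kappa$, and those of order $\lceil s\rceil-1$ are H\"older continuous with exponent $s-\lceil s\rceil+1$ and constant $\kappa$. Thus $s=1$ means Lipschitz. We consider parameters such that
\begin{equation}\label{eq:range}
1/\kappa\leq\Hl\leq1,\qquad 1\leq s\leq\kappa,\qquad 1/\Hl+d-1\leq1/\omega\leq d/\Hl .
\end{equation}
The last condition says that $1/\omega=\sum_i1/H_i$ for some exponents $H_i\leq1$ with minimum $\Hl$. In particular, $1/\omega\geq d\geq2$.

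\begin{definition}\label{def}
The class $\mathcal H=\mathcal H(\omega,\Hl,s)$ consists of the fields $X=Z\circ A$ satisfying (H2), where $A:\cT\to[0,1]^d$ is $s$-smooth and $Z$ is a centered field on $[0,1]^d$ such that
\begin{equation}\label{eq:reg}
\EE Z^2(u)\leq\kappa,\qquad \EE\{Z(u)-Z(u')\}^2\leq\kappa\sum_{i=1}^d|u_i-u'_i|^{2H_i(u)}\qquad\text{for all }u,u' .
\end{equation}
Here the $H_i:[0,1]^d\to[\Hl,1]$ are any $\kappa$-Lipschitz functions with $\sum_i1/H_i(u)\leq1/\omega$ for all $u$.
\end{definition}

Condition \eqref{eq:reg} is a one-sided form of the local regularity of \citet{KKP}. No expansion of the increments is required, $A$ need not be invertible, and neither $A$ nor the $H_i$ need be identifiable.

Let $\lambda_1\geq\lambda_2\geq\cdots$ be the eigenvalues of $K$ on $\mathbb L^2(\cT)$, and define
\[
\varrho(K)=\sum_{k\geq1}\min\{\lambda_k,1/\m\},\qquad \gamma=\frac{2\omega}{2\omega+1},\qquad \beta=\frac{2s\Hl}{2s\Hl+d}.
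\]
The following description of the oracle risk is of a classical type, see \citet{OV} and \citet{Ritter}.

\begin{proposition}\label{prop:oracle}
We have $c\varrho(K)\leq\cR^*\leq C\varrho(K)$. If $X\in\mathcal H$, then $\varrho(K)\leq C\m^{-\gamma}$.
\end{proposition}

Within $\mathcal H$, the oracle risk can be as large as $\m^{-\gamma}$, but it is of order $1/\m$ for a fixed field of finite rank. To distinguish these situations, for $1/\m\leq\rho\leq\kappa$ we let
\[
\mathcal G_\rho=\{X\in\mathcal H:\ X\text{ is Gaussian and }\varrho(K)\leq\rho\},\qquad
\Psi(\rho)=\max\big\{(\m+N/\rho)^{-\gamma},\ n^{-\beta}\big\}.
\]
Note that $1/n\leq\Psi(\rho)\leq1$, and that $\varrho(K)\leq\kappa$ always holds.

\section{The reconstruction approach}\label{sec:approach}

The idea is to average the kriging predictors of many candidate models, with weights that no single measurement can change much.

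\subsection{Averaging kriging predictors}

Let $\Theta$ be a finite family of models, with positive weights $\pi_\theta$ summing to one. Let $L_\theta$ be the product over $1\leq j\leq N$ of the $\mathcal N(0,\Sigma_\theta^{(j)})$ densities at $Y^{(j)}$. With $\alpha=1/(2\ell)$, $B=(32\kappa\ell)^{1/2}$ and the rule $0/0=0$, we define
\begin{equation}\label{eq:est}
\widehat X(t)=\frac{\sum_{\theta\in\Theta}\pi_\theta L_\theta^{\alpha}\,X_\theta(t)\,\mathbf 1_{\{|X_\theta(t)|\leq B\}}}{\sum_{\theta\in\Theta}\pi_\theta L_\theta^{\alpha}\,\mathbf 1_{\{|X_\theta(t)|\leq B\}}}.
\end{equation}
This is the mean of a tempered posterior, from which the models predicting an implausibly large value at $t$ are removed. The sheet to be reconstructed enters the likelihood like the others, and this symmetry is essential to the analysis.

We measure the quality of a candidate by its Kullback--Leibler divergence per measurement,
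\[
D(\theta_0,\theta)=\frac1\m\,\EE\,\mathrm{KL}\big(\mathcal N(0,\Sigma^{(1)}_{\theta_0}),\mathcal N(0,\Sigma^{(1)}_\theta)\big),
\]
where the expectation is over the design.

\subsection{The candidate models}

The next result shows that the classes of Definition \ref{def} are small for the divergence $D$. The reason is that only about $\m\rho$ principal components can be detected in one sheet. These must be described at high resolution. The others can be described more and more coarsely, provided the variance function is matched.

\begin{proposition}\label{prop:net}
Let $J\geq0$ be an integer such that $\eta=2^{-J}$ satisfies $n\eta^2\geq1$. There is a finite set of models $\Theta_J$, depending only on $J,N,\m,\kappa,d$, with
\[
\log|\Theta_J|\leq C\ell^2n\eta^2
\]
and the following property. For all parameters in \eqref{eq:range} and all $\rho\in[1/\m,\kappa]$ such that $\Psi(\rho)\leq\eta^2$, and for all $X\in\mathcal H$ with $\varrho(K)\leq\rho$,
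\[
\min_{\theta\in\Theta_J}D(\theta_0,\theta)\leq C\ell^2\eta^2 .
\]
\end{proposition}

Let $\overline J=\lfloor\log_4n\rfloor$. The \emph{adaptive reconstruction} is \eqref{eq:est} with $\Theta$ the disjoint union of $\Theta_0,\dots,\Theta_{\overline J}$, each taken nonempty, and $\pi_\theta=\{(\overline J+1)|\Theta_J|\}^{-1}$ for $\theta\in\Theta_J$.

\section{Non-asymptotic results}\label{sec:results}

\subsection{An oracle inequality}

Our first result requires no regularity beyond (H2), and the true model need not belong to $\Theta$.

\begin{theorem}\label{th:oracle}
For any $\Theta$ and $\pi$, let
\[
\mathfrak D=\frac1n+\min_{\theta\in\Theta}\Big\{D(\theta_0,\theta)+\frac{\ell\log(1/\pi_\theta)}{n}\Big\}.
\]
\begin{enumerate}
\item[(i)] If $X$ is Gaussian, then $\cR(\widehat X)\leq\cR^*+C\mathfrak D$.
\item[(ii)] In general, $\cR(\widehat X)\leq C\ell\,\cR^*+C\mathfrak D$.
\end{enumerate}
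\end{theorem}

The quantity $\mathfrak D$ is an index of resolvability in the sense of \citet{BC}. For tempered posteriors, such an index is known to bound R\'enyi divergences, see \citet{Zhang}. This does not suffice here. A model that omits a leading principal component has a R\'enyi divergence of order $\log(\m)/\m$ per measurement, yet its regret is of order one.

We therefore apply the exponential moment argument of these works to another quantity, the gradient of the log-likelihood ratio with respect to the \emph{responses}. Its coordinates compare leave-one-out predictions, as in \citet{Dubrule}. We then pass from an observed point to a new one by stability, in the spirit of \citet{BE} and \citet{MT}. This step multiplies only the regret by a constant, which is why $\cR^*$ has coefficient one in (i).

The Poisson law lets us add one point to a sheet. The proofs of the upper bounds also apply if the first sheet has exactly $\m$ points and the others have $\m+1$.

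\subsection{The minimax regret}

\begin{theorem}\label{th:minimax}
Let $N,\m\geq1$, and let $\omega,\Hl,s$ satisfy \eqref{eq:range}.
\begin{enumerate}
\item[(i)] For $1/\m\leq\rho\leq\kappa$, the adaptive reconstruction satisfies
\[
\sup_{X\in\mathcal G_\rho}\mathcal E(\widehat X)\leq C\ell^3\,\Psi(\rho).
\]
\item[(ii)] Let $f\equiv1$, $\sigma=1$ and $1/\m\leq\rho\leq\m^{-\gamma}$. For every reconstruction $\widetilde X$ there is $X\in\mathcal G_\rho$, with $\varrho(K)\geq c\rho$, such that
\[
\mathcal E(\widetilde X)\geq c\,\Psi(\rho).
\]
This field can be chosen with constant exponents $H_i$ and with $A$ a diffeomorphism.
\end{enumerate}
\end{theorem}

By Proposition \ref{prop:oracle}, the restriction $\rho\leq\m^{-\gamma}$ loses only constants. The first term of $\Psi(\rho)$ is the anisotropic regression rate for a sample of size $\m+N/\rho$. In this sense, each replicate is worth $1/\rho$ measurements.

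Since $\m+N/\rho\leq2n$, the second term is at most a constant times the first when $\beta\geq\gamma$, that is, when
\[
s\geq d\,\omega/\Hl .
\]
Not knowing the deformation then costs nothing in the rate, up to logarithms. As $\omega<\Hl$, this covers all twice continuously differentiable deformations of a planar domain.

\subsection{The number of sheets required}

We first consider efficiency, meaning that the ratio of the risk to $\cR^*$ is close to one. Let
\[
N^*(\rho)=\rho^{-1/(2\omega)}+\m^{-1}\rho^{-1/\beta}.
\]

\begin{corollary}\label{cor:eff}
(i) Let $X\in\mathcal H$ be Gaussian, with $\rho=\varrho(K)\geq1/\m$. If $N\geq N^*(\rho)$, the adaptive reconstruction satisfies
\[
\cR(\widehat X)/\cR^*\leq1+C\ell^3\{N^*(\rho)/N\}^{\min(\beta,\gamma)} .
\]
(ii) In the setting of Theorem \ref{th:minimax}(ii), let $N\leq N^*(\rho)$. For every $\widetilde X$ there is a Gaussian $X\in\mathcal H$ with $c\rho\leq\varrho(K)\leq\rho$ and $\cR(\widetilde X)/\cR^*\geq1+c$.
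\end{corollary}

Up to logarithms, $N^*(\rho)$ sheets are thus necessary and sufficient for efficiency. Next we consider the maximal risk over the whole class $\mathcal H$, which includes non-Gaussian fields.

\begin{corollary}\label{cor:rate}
The adaptive reconstruction satisfies
\[
\sup_{X\in\mathcal H}\cR(\widehat X)\leq C\ell^3\{\m^{-\gamma}+(N\m)^{-\beta}\}.
\]
If $f\equiv1$ and $\sigma=1$, every $\widetilde X$ satisfies $\sup_{X\in\mathcal H}\cR(\widetilde X)\geq c\{\m^{-\gamma}+(N\m)^{-\beta}\}$.
\end{corollary}

Hence, up to logarithms, the anisotropic rate $\m^{-\gamma}$ survives an unknown deformation if and only if $N\geq\m^{\gamma/\beta-1}$.

\section{Examples}\label{sec:ex}

\subsection{Surfaces with a Lipschitz deformation}

Let $d=2$ and $s=1$. Consider the class given by exponents $H_1\leq H_2$, so that $\Hl=H_1$ and $\omega=H_1H_2/(H_1+H_2)$. Up to logarithms, there are two thresholds,
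\[
N_1=\m^{\frac{H_2-H_1}{2H_1H_2+H_1+H_2}}\qquad\text{and}\qquad N_2=\m^{\frac{H_1+H_2}{2H_1H_2+H_1+H_2}} .
\]
For $N\leq N_1$ the minimax risk is $(N\m)^{-H_1/(H_1+1)}$. In particular, with one sheet the anisotropy brings no gain over the isotropic rate. For $N\geq N_1$ the minimax risk is $\m^{-\gamma}$. Efficiency, for the Gaussian fields whose oracle risk has this order, requires $N^*(\m^{-\gamma})\asymp N_2$ sheets.

For instance, take $H_1=1/4$ and $H_2=3/4$. The minimax risk improves from $\m^{-1/5}$ to $\m^{-3/11}$ as $N$ grows from $1$ to $\m^{4/11}$, and efficiency becomes possible beyond $\m^{8/11}$ sheets.

\subsection{Deformed multifractional Brownian sheets}

Theorem \ref{th:oracle} gives sharper results for smaller families. For $u\in[0,1]$ and $h\in(0,1)$, let $g(u,h)\in\mathbb L^2(\mathbb R)$ be the function $x\mapsto c_h(e^{iux}-1)|x|^{-h-1/2}$, with $c_h$ such that $|g(u,h)|=u^h$. Let $d=2$, and let $A:\cT\to[0,1]^2$ and $(H_1,H_2):\cT\to[\Hl,1-1/\kappa]^2$ be $s$-smooth. Consider the centered Gaussian field with covariance
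\begin{equation}\label{eq:mfbs}
K(t,t')=\langle F(t),F(t')\rangle,\qquad F(t)=g(A_1(t),H_1(t))\otimes g(A_2(t),H_2(t)).
\end{equation}
This is the multifractional Brownian sheet of \citet{Herbin} with a domain deformation, the main example of \citet{KKP}.

\begin{proposition}\label{prop:sheet}
The sets in Proposition \ref{prop:net} can be chosen so that, for every field \eqref{eq:mfbs}, the adaptive reconstruction also satisfies
\[
\mathcal E(\widehat X)\leq C\ell^2\,(N\m)^{-s\Hl/(s\Hl+1)} .
\]
Fix such a field with constant exponents $\Hl=H_1\leq H_2$ and bi-Lipschitz $A$, and let $\m\to\infty$. Then $\cR^*\asymp\m^{-2H_1/(2H_1+1)}$ if $H_1<H_2$, with an extra factor $\log\m$ if $H_1=H_2$. If moreover $s>2$, then $\cR(\widehat X)/\cR^*\to1$, uniformly in $N\geq1$.
\end{proposition}

It is well known that product covariances give nearly one-dimensional oracle rates, see \citet{Ritter}. The new fact is that this risk, constant included, is attained from a single sheet with unknown exponents and deformation. The rate is polynomially faster than $\m^{-\gamma}$. For a deformed Brownian sheet it is $\m^{-1/2}\log\m$, against $\m^{-1/3}$.

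\appendix
\section{Proofs}

Let $\zeta_k$ be the principal component scores of $X$, scaled to unit variance, and $F_k(t)=\EE[X(t)\zeta_k]$. We set $\zeta_k=0$ if $\lambda_k=0$. The $F_k$ are orthogonal, $\|F_k\|^2=\lambda_k$, and by Mercer's theorem $K(t,t')=\sum_kF_k(t)F_k(t')$. With $r_*=\#\{k:\lambda_k>1/\m\}$, we have $\varrho(K)=r_*/\m+\sum_{k>r_*}\lambda_k$.

\begin{proof}[Proof of Proposition \ref{prop:oracle}]
Since $\cR^*$ depends on $X$ only through $K$, we may take $X$ Gaussian. Given the data and all the other scores, the $k$th score of the first sheet has variance $\{1+\sigma^{-2}\sum_iF_k^2(t^{(1)}_i)\}^{-1}$. By Jensen's inequality,
\[
\cR^*\geq\kappa^{-1}\sum_k\frac{\lambda_k}{1+\kappa^2\m\lambda_k}\geq c\varrho(K).
\]
For the upper bound, let $\phi_k=F_k/\sqrt{\lambda_k}$. For $k\leq r_*$, estimate $\langle X^{(1)},\phi_k\rangle$ by the average of the $Y_i^{(1)}(\phi_k/f)(t_i^{(1)})$, or by $0$ if $M_1=0$. Estimate the other coefficients by $0$. Given $M_1$, each of the first $r_*$ coefficients has mean squared error at most $C/(M_1+1)$, and $\EE[1/(M_1+1)]\leq1/\m$. This linear rule has risk at most $C\varrho(K)$, and so does the oracle.

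If $X\in\mathcal H$, Lemma \ref{lem:part} shows that $X$ is within mean squared distance $C4^{-j}$ of a fixed space of dimension at most $2^{d+j/\omega}$. This is the space of functions constant on the preimages under $A$ of the boxes. By the optimality of principal components, $\varrho(K)\leq C(2^{j/\omega}/\m+4^{-j})$. Choose $j$ with $4^{-j}\asymp\m^{-\gamma}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:net}]
To each field and noise level covered by the statement we attach a \emph{code}. This is a string of at most $C\ell n\eta^2$ integers, each bounded in absolute value by $Cn^C$. There are at most $\exp(C\ell^2n\eta^2)$ such strings. The set $\Theta_J$ will contain one model for each code that occurs. Rounding means rounding to a multiple of $n^{-\kappa}$.

Note that $J\leq\ell$. With $p=\eta^{-1/\omega}$, the condition $\Psi(\rho)\leq\eta^2$ gives
\begin{equation}\label{eq:budget}
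p\leq(\m+N/\rho)\eta^2\leq2n\eta^2\qquad\text{and}\qquad(n\eta^2)^{-s\Hl/d}\leq\eta .
\end{equation}

\noindent\textbf{\textit{Step 1: the geometry.}}
Cut $\cT$ into $k_0^d$ equal cubes, where $k_0=\lceil(n\eta^2)^{1/d}\rceil$. On each cube, replace $A$ by its Taylor polynomial of degree $\lceil s\rceil-1$ at the center, round the coefficients, and project the values on $[0,1]^d$. The resulting map $\overline A$ is described by $Cn\eta^2$ integers, and $|A-\overline A|\leq C(k_0^{-s}+n^{-\kappa})$. By \eqref{eq:budget} and $\kappa\Hl\geq1$,
\begin{equation}\label{eq:A}
\sup_t|A(t)-\overline A(t)|^{\Hl}\leq C\eta .
\end{equation}
The code records $\overline A$ and the partitions $\mathcal P_0,\dots,\mathcal P_J$ of Lemma \ref{lem:part}. These partitions take at most $C2^{Jd}\leq Cp$ integers. Let $u_j(t)$ be the center of the box of $\mathcal P_j$ that contains $\overline A(t)$. By \eqref{eq:reg}, \eqref{eq:A} and Lemma \ref{lem:part},
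\begin{equation}\label{eq:approx}
\EE\{X(t)-Z(u_j(t))\}^2\leq C4^{-j},\qquad t\in\cT,\quad 0\leq j\leq J .
\end{equation}
The code also records which of the next two cases applies.

\medskip
\noindent\textbf{\textit{Step 2: the case $N<\m\rho$.}}
Here $p\leq2\m\eta^2$. Add $\lceil n\sigma^2\rceil$ to the code, and take
\[
K_\theta(t,t')=\mathbf 1_{\{u_J(t)=u_J(t')\}},\qquad \sigma_\theta^2=\min\{\kappa,\lceil n\sigma^2\rceil/n\}\geq\sigma^2 .
\]
Fix points $t_1,\dots,t_M$, and let $x=(X(t_i))_i$. Then $\Sigma_\theta=\sigma_\theta^2I+SS^\top$, where $S$ is the incidence matrix between the points and the at most $2^dp$ boxes. We have
\[
x^\top\Sigma_\theta^{-1}x=\min_z\{|x-Sz|^2/\sigma_\theta^2+|z|^2\}.
\]
Take for $z$ the values of $Z$ at the centers of the boxes. By \eqref{eq:approx},
\[
\tr(\Sigma_\theta^{-1}\Sigma_{\theta_0})=\sigma^2\tr\Sigma_\theta^{-1}+\EE[x^\top\Sigma_\theta^{-1}x]\leq M+CM\eta^2+Cp .
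\]
Moreover, $\log\det\Sigma_\theta-\log\det\Sigma_{\theta_0}\leq M\log(\sigma_\theta^2/\sigma^2)+2^dp\log(1+\kappa M)$. The formula for the Gaussian divergence then gives $D(\theta_0,\theta)\leq C(\eta^2+1/n+\ell p/\m)\leq C\ell\eta^2$.

\medskip
\noindent\textbf{\textit{Step 3: the case $N\geq\m\rho$.}}
Let $r=\lceil\m\rho\rceil\leq2\m\rho$. By \eqref{eq:budget}, $rp\leq4n\eta^2$. Since $k\min\{\lambda_k,1/\m\}\leq\rho$, we have
\begin{equation}\label{eq:eig}
\lambda_k\leq\rho/k<1/\m\quad\text{for }k>r,\qquad\text{and}\qquad\sum_{k>r}\lambda_k\leq\rho .
\end{equation}
Put
\[
F=(F_1,\dots,F_r),\qquad R=\sum_{k>r}F_k\otimes F_k,\qquad v(t)=\sigma^2+R(t,t).
\]
Let $\Pi_j$ be the orthogonal projection of $\mathbb L^2(\cT)$ on the functions of $u_j(t)$. By Bessel's inequality and \eqref{eq:approx}, the sequences $(F_k(t))_k$ and $(\EE[Z(u_j(t))\zeta_k])_k$ are at distance at most $C2^{-j}$, and both have norm at most $\sqrt\kappa$. The second one is a function of $u_j(t)$. Therefore
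\begin{equation}\label{eq:proj}
\sum_k\|F_k-\Pi_jF_k\|^2\leq C4^{-j},\qquad\|v-\Pi_Jv\|\leq C\eta .
\end{equation}

Let $r_j=4^{J-j}r$. For $0\leq j<J$, let $R_j$ be the sum of the $F_k\otimes F_k$ over $r_{j+1}<k\leq r_j$. We identify kernels with operators, so that $\|\cdot\|$ is the Hilbert--Schmidt norm. By the orthogonality of the $F_k$, \eqref{eq:eig} and \eqref{eq:proj},
\[
\|R_j-\Pi_jR_j\Pi_j\|^2\leq4\|(I-\Pi_j)R_j\|^2=4\!\!\sum_{r_{j+1}<k\leq r_j}\!\!\lambda_k\|F_k-\Pi_jF_k\|^2\leq\frac{C\rho\,4^{-j}}{r_{j+1}}\leq\frac{C\eta^2}{\m}.
\]
Also $\sum_{k>r_0}\lambda_k^2\leq\rho^2/r_0\leq\kappa\eta^2/\m$. Hence
\begin{equation}\label{eq:weak}
\Big\|R-\sum_{j<J}\Pi_jR_j\Pi_j\Big\|\leq C\ell\eta/\sqrt\m .
\end{equation}

Add to the code the integer $r$ and the rounded values of the following step functions:
\[
\Pi_Jv,\qquad \Pi_JF_k\ \ (k\leq r),\qquad \Pi_jF_k\ \ (r_{j+1}<k\leq r_j,\ 0\leq j<J).
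\]
These values are bounded by $2\kappa$, and are taken to be zero on null sets. Since $1/\omega\geq2$, their number is at most
\[
C\sum_{j\leq J}r_j2^{j/\omega}\leq C(J+1)\,r\,2^{J/\omega}\leq C\ell n\eta^2 .
\]
For each code that occurs, put in $\Theta_J$ the true model of one field and noise level having that code.

Let $\theta$ be the model chosen for the code of $\theta_0$, with corresponding $F',R',v'$. The two models share $r$ and the $\Pi_j$. Since $r_0\leq Cn^2$, rounding changes $\Pi_JF$, $\Pi_Jv$ and $\sum_j\Pi_jR_j\Pi_j$ uniformly by at most $Cn^{2-\kappa}\leq C\eta/\sqrt\m$. By \eqref{eq:proj} and \eqref{eq:weak} for both models,
\[
\|F-F'\|+\sqrt\m\,\|R-R'\|+\|v-v'\|\leq C\ell\eta .
\]
Lemma \ref{lem:kl} gives $D(\theta_0,\theta)\leq C\ell^2\eta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:oracle}]
We treat both parts together. In case (i), let $\mathcal F$ be the $\sigma$-field generated by the design, and $X^\circ=X^*$. In case (ii), let $\mathcal F$ be generated by the design and all the sheets, and $X^\circ=X^{(1)}$. Given $\mathcal F$, the vector of all responses is Gaussian, with covariance at least $I/\kappa$. Let $L_\circ$ be its density and $\Lambda_\theta=\log(L_\circ/L_\theta)$. We will prove that, for every $\vartheta\in\Theta$,
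\begin{equation}\label{eq:master}
\EE\int(\widehat X-X^\circ)^2f\leq\frac Cn\big\{1+\EE\Lambda_\vartheta+\ell\log(1/\pi_\vartheta)\big\}.
\end{equation}

In case (i), the left side is the regret and $\EE\Lambda_\vartheta=nD(\theta_0,\vartheta)$, which gives the claim. In case (ii), the left side is the risk, and
\[
\EE\Lambda_\vartheta=nD(\theta_0,\vartheta)+\frac N2\,\EE\log\det(\Sigma^{(1)}_{\theta_0}/\sigma^2).
\]
For positive semi-definite matrices, $\log\det(I+P+Q)\leq\log\det(I+P)+\tr Q$. Apply this with $P$ coming from the first $r_*$ components of $K$ and $Q$ from the others. The last expectation is then at most
\[
r_*\log(1+\kappa^2\m)+\kappa^2\m\sum_{k>r_*}\lambda_k\leq C\ell\m\varrho(K),
\]
and (ii) follows from Proposition \ref{prop:oracle}. It remains to prove \eqref{eq:master}.

\medskip
\noindent\textbf{\textit{Step 1: a bound at the observed points.}}
Let $W=\sum_\theta\pi_\theta e^{-\alpha\Lambda_\theta}$ and $w_\theta=\pi_\theta e^{-\alpha\Lambda_\theta}/W$. The weights $w_\theta$ are proportional to $\pi_\theta L_\theta^\alpha$. Let $S_\theta=|\nabla\Lambda_\theta|^2$, where the gradient is with respect to the responses. By Jensen's inequality,
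\[
\frac{\alpha}{16\kappa}\sum_\theta w_\theta S_\theta\leq\log\sum_\theta\pi_\theta\exp\Big\{\alpha\Big(\frac{S_\theta}{16\kappa}-\Lambda_\theta\Big)\Big\}-\log W .
\]
By Lemma \ref{lem:exp}, applied given $\mathcal F$, and Jensen's inequality again, the first term on the right has expectation at most zero. Moreover, $-\log W\leq\alpha\Lambda_\vartheta+\log(1/\pi_\vartheta)$. Thus
\begin{equation}\label{eq:insample}
\EE\sum_\theta w_\theta S_\theta\leq16\kappa\{\EE\Lambda_\vartheta+2\ell\log(1/\pi_\vartheta)\}.
\end{equation}
For $k\geq1$, let
\[
a_k=\EE\Big[\sum_\theta w_\theta\big(\partial\Lambda_\theta/\partial Y_k^{(1)}\big)^2\,\Big|\,M_1=k\Big].
\]
The sheets are exchangeable, and so are the measurements within a sheet. Since $k\PP(M_1=k)=\m\PP(M_1=k-1)$,
\begin{equation}\label{eq:exch}
\EE\sum_\theta w_\theta S_\theta=N\sum_{k\geq1}k\PP(M_1=k)a_k=n\sum_{k\geq0}\PP(M_1=k)a_{k+1}.
\end{equation}

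\medskip
\noindent\textbf{\textit{Step 2: adding one measurement.}}
Condition on $M_1=k$, and add to the first sheet a fictitious measurement $(t_0,Y_0)$, generated like the others. The augmented data have the law of the data given $M_1=k+1$. Below, $w_\theta$, $X_\theta$, $\widehat X$ and $X^*$ are computed from the real data. Put
\[
e=Y_0-X^\circ(t_0),\qquad\delta_\theta=X_\theta(t_0)-X^\circ(t_0),\qquad\Delta=\widehat X(t_0)-X^\circ(t_0).
\]
Given $\mathcal F$, $t_0$ and the real data, $e$ is $\mathcal N(0,v_\circ)$. Under the Gaussian model $\theta$, the conditional law of $Y_0$ is $\mathcal N(X_\theta(t_0),v_\theta)$. Both $v_\circ$ and $v_\theta$ lie in $[1/\kappa,2\kappa]$.

The new measurement multiplies $L_\theta^\alpha$ by $q_\theta(e)$, and the derivative of the augmented $\Lambda_\theta$ with respect to $Y_0$ is $b_\theta(e)$, where
\[
q_\theta(e)=(2\pi v_\theta)^{-\alpha/2}\exp\Big\{-\frac{\alpha(e-\delta_\theta)^2}{2v_\theta}\Big\},\qquad
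b_\theta(e)=\frac{e-\delta_\theta}{v_\theta}-\frac e{v_\circ}.
\]
Consequently,
\[
a_{k+1}=\EE[V(e)\mid M_1=k],\qquad\text{where}\qquad V(e)=\frac{\sum_\theta w_\theta q_\theta(e)b_\theta^2(e)}{\sum_\theta w_\theta q_\theta(e)} .
\]
We claim that
\begin{equation}\label{eq:claim}
V(e)+V(-e)\geq c\Delta^2\qquad\text{if }\ |X^\circ(t_0)|\leq B/2\ \text{ and }\ |e|\leq1/(8\kappa^2).
\end{equation}
Under these conditions $|\Delta|\leq2B$. Let $G=\{\theta:|X_\theta(t_0)|\leq B\}$. For $\theta\notin G$ we have $|\delta_\theta|>B/2$, so that
\begin{equation}\label{eq:offG}
|b_\theta(\pm e)|\geq\frac{B}{4\kappa}-\frac1{8\kappa}\geq c|\Delta| .
\end{equation}
For $\theta\in G$ we have $|\pm e-\delta_\theta|\leq2B$. Since $\alpha B^2=16\kappa$, it follows that $c\leq q_\theta(\pm e)\leq C$.

Next, $b_\theta(e)+b_\theta(-e)=-2\delta_\theta/v_\theta$, so $b^2_\theta(e)+b^2_\theta(-e)\geq\delta_\theta^2/(2\kappa^2)$. By \eqref{eq:est} and Jensen's inequality, $\sum_Gw_\theta\delta_\theta^2\geq\Delta^2\sum_Gw_\theta$, and this is trivial if $G$ is empty. Hence, for at least one $e'\in\{e,-e\}$,
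\[
\sum_{\theta\in G}w_\theta q_\theta(e')b_\theta^2(e')\geq c\Delta^2\sum_{\theta\in G}w_\theta q_\theta(e').
\]
By \eqref{eq:offG}, the same inequality holds with sums over the complement of $G$. Thus $V(e')\geq c\Delta^2$, which proves \eqref{eq:claim}.

\medskip
\noindent\textbf{\textit{Step 3: conclusion.}}
Given $\mathcal F$, $t_0$ and the real data, $\Delta$ and $X^\circ(t_0)$ are fixed. The variable $e$ is symmetric, and $|e|\leq1/(8\kappa^2)$ with probability at least $c$. Therefore \eqref{eq:claim} gives
\[
\EE\big[\Delta^2\mathbf 1_{\{|X^\circ(t_0)|\leq B/2\}}\mid M_1=k\big]\leq Ca_{k+1}.
\]
On the complementary event, $|\Delta|\leq3|X^\circ(t_0)|$. In both cases, $\EE[\exp\{X^\circ(t_0)^2/(4\kappa)\}\mid M_1]\leq2$. Since
\[
x^2\mathbf 1_{\{|x|>B/2\}}\leq8\kappa\,e^{-\ell}\exp\{x^2/(4\kappa)\},
\]
that event contributes at most $C/n$. Thus $\EE[\Delta^2\mid M_1=k]\leq Ca_{k+1}+C/n$. As $t_0$ has density $f$, averaging over $k$ and using \eqref{eq:exch} and \eqref{eq:insample} yields \eqref{eq:master}.
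\end{proof}

\begin{proof}[Proof of Theorem \ref{th:minimax}]
For (i), let $J$ be the largest integer with $4^{-J}\geq\Psi(\rho)$. Then $0\leq J\leq\overline J$ and $4^{-J}\leq4\Psi(\rho)$. By Proposition \ref{prop:net},
\begin{equation}\label{eq:D}
\mathfrak D\leq C\ell^3\Psi(\rho)\qquad\text{for all }X\in\mathcal H\text{ with }\varrho(K)\leq\rho .
\end{equation}
It remains to apply Theorem \ref{th:oracle}(i).

For (ii), we build fields whose scores can be partly recovered on one part of the domain. On another part, the same scores appear with unknown signs. The oracle can use the recovered scores there, while a reconstruction that cannot learn the signs gains almost nothing from them.

\medskip
\noindent\textbf{\textit{Step 1: the common part.}}
By \eqref{eq:range}, there are constants $H_i\in[\Hl,1]$ with $H_1=\Hl$ and $\sum_i1/H_i=1/\omega$. For $x\geq1$, the \emph{$x$-grid} of a cube of side $1/2$ cuts its $i$th side into $\lceil x^{\omega/H_i}\rceil$ equal parts. It has between $x$ and $2^dx$ boxes. Let $\psi$ be the sup-norm distance to the complement of $[0,1]^d$. For a box $I$ of the grid, let $\psi_I$ be $x^{-\omega}$ times the function $\psi$ rescaled to $I$. The sides of $I$ are at least $x^{-\omega/H_i}/4$, and $\min(1,y)\leq y^{H_i}$. Hence
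\begin{equation}\label{eq:bump}
|\psi_I(u)-\psi_I(u')|\leq4\max_i|u_i-u_i'|^{H_i},\qquad cx^{-2\omega-1}\leq\|\psi_I\|^2\leq x^{-2\omega-1}.
\end{equation}
Consider a sum of such functions with disjoint supports, multiplied by centered variables of unit variance. An increment involves at most two terms, so its standard deviation is at most $8\max_i|u_i-u'_i|^{H_i}$.

Let $q=\lfloor\m\rho\rfloor$, so that $1\leq q\leq\m^{1/(2\omega+1)}$. Take boxes $G_1,\dots,G_q$ of the $q$-grid of $[0,1/2]^d$, and set
\[
Z_0=\sum_{k\leq q}\xi_k\psi_{G_k},\qquad\xi\sim\mathcal N(0,I_q).
\]
By \eqref{eq:bump}, $\m\|\psi_{G_k}\|^2\geq c_0$ for a constant $c_0>0$. All the fields below are linear in $\xi$, so $\varrho(K)\leq q/\m\leq\rho$. They coincide with $Z_0$ on $[0,1/2]^d$, so $\lambda_q\geq c_0/\m$ and $\varrho(K)\geq c\rho$.

\medskip
\noindent\textbf{\textit{Step 2: a reduction.}}
Let $r\leq\min(q,N)$, and let $X_z$, $z\in\{-1,1\}^{p\times r}$, be such fields. Suppose that, for disjoint sets $I_1,\dots,I_p$ and functions $\varphi_l$ not depending on $z$,
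\begin{enumerate}
\item[(a)] $X_z=\varphi_l\sum_{k\leq r}z_{lk}\xi_k$ on $I_l$;
\item[(b)] $n\,\EE\|X_z-X_{z'}\|^2\leq\epsilon$ whenever $z$ and $z'$ differ in one entry.
\end{enumerate}
We show that, if $\epsilon$ is a small enough constant, every $\widetilde X$ satisfies
\begin{equation}\label{eq:red}
\max_z\mathcal E(\widetilde X)\geq c\,r\sum_{l\leq p}\int_{I_l}\varphi_l^2 .
\end{equation}

First consider the oracle. Estimate $\xi_k^{(1)}$ by its conditional mean given the measurements of the first sheet in $G_k$. Given the design, the errors are independent and centered, with variances $1/(1+S_k)$, where $S_k=\sum_i\psi_{G_k}^2(t_i^{(1)})$. We have $\EE S_k\geq c_0$ and $\EE S_k^2\leq(\EE S_k)^2+\EE S_k$. By the Cauchy--Schwarz inequality,
\[
\EE\frac{S_k}{1+S_k}\geq\frac{(\EE S_k)^2}{\EE[S_k(1+S_k)]}\geq\frac{c_0}{2+c_0}=:c_1 .
\]
The oracle knows $z$. Its mean squared error at $t\in I_l$ is therefore at most $(1-c_1)r\varphi_l^2(t)$.

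Now draw $z$ uniformly, and reveal all the vectors $\xi^{(j)}$ together with the data. Let $\overline z$ be the conditional mean of $z$. The mean squared error of $\widetilde X$ at $t\in I_l$, averaged over $z$, is at least
\[
\varphi_l^2(t)\Big\{r-\EE\Big(\sum_{k\leq r}\overline z_{lk}\xi_k^{(1)}\Big)^2\Big\}.
\]
Revealing the other signs can only increase $\EE|\overline z_{lk}|$. So this quantity is at most the mean total variation distance between the laws of the responses under the two values of $z_{lk}$, given the design, the $\xi^{(j)}$ and the other signs. By (b), the mean Kullback--Leibler divergence between these laws is at most $\epsilon/2$. Pinsker's inequality gives $\EE\overline z_{lk}^4\leq\EE|\overline z_{lk}|\leq\sqrt\epsilon$.

Let $\Gamma$ be the squared largest singular value of the $N\times r$ matrix $(\xi_k^{(j)})$, divided by $N$. This singular value exceeds $\sqrt N+\sqrt r+y$ with probability at most $e^{-y^2/2}$ \citep[Theorem II.13]{DS}. As $r\leq N$, we get $\EE\Gamma^2\leq C$. By exchangeability of the sheets and the Cauchy--Schwarz inequality,
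\[
\EE\Big(\sum_{k\leq r}\overline z_{lk}\xi_k^{(1)}\Big)^2=\frac1N\sum_{j\leq N}\EE\Big(\sum_{k\leq r}\overline z_{lk}\xi_k^{(j)}\Big)^2\leq\sum_{k\leq r}\EE[\Gamma\,\overline z_{lk}^2]\leq Cr\epsilon^{1/4}.
\]
Fix $\epsilon$ such that $C\epsilon^{1/4}\leq c_1/2$. The regret at $t\in I_l$, averaged over $z$, is then at least $c_1r\varphi_l^2(t)/2$. At every other point it is nonnegative, because the fields are Gaussian. This proves \eqref{eq:red}.

\medskip
\noindent\textbf{\textit{Step 3: the cost of the covariance.}}
Let $A$ be the identity and $r=\min(q,N)$. Let $I_1,\dots,I_p$ be the $x$-grid of $[1/2,1]^d$, where $x^{2\omega+1}=4n/(r\epsilon)$. Put
\[
X_z=Z_0+\sum_{l\leq p}\frac{\psi_{I_l}}{\sqrt r}\sum_{k\leq r}z_{lk}\xi_k .
\]
These fields belong to $\mathcal G_\rho$ by Step 1. They satisfy (a), and (b) follows from \eqref{eq:bump}. By \eqref{eq:red}, the maximal regret is at least $cx^{-2\omega}\geq c(r/n)^\gamma$. Since $n/r\leq\m+2N/\rho$, it is at least $c(\m+N/\rho)^{-\gamma}$.

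\medskip
\noindent\textbf{\textit{Step 4: the cost of the deformation.}}
Let $r=1$. Cut $[1/2,1]^d$ into $p$ equal cubes of side $w$, and let $I_l$ be the cube of side $w/2$ concentric with the $l$th one. By rescaling a fixed smooth function, choose $\chi_l$ with values in $[0,1]$, supported in the interior of the $l$th cube and equal to $1$ on $I_l$. With $\tau=c_2w^s$ and $e_1$ the first basis vector, define
\[
Z(u)=Z_0(u)+\xi_1\tau^{\Hl}\sin\{(u_1-1/2)_+/\tau\},\qquad A_z(t)=t+\frac{\pi\tau}2\sum_{l\leq p}z_l\chi_l(t)\,e_1 .
\]
The sine term adds at most $2|u_1-u_1'|^{\Hl}$ to the standard deviation of an increment. Hence \eqref{eq:reg} holds, as $\kappa\geq100$. For a small constant $c_2\leq1/8$, each $A_z$ is $s$-smooth and its Jacobian is within $1/2$ of the identity. It is then a diffeomorphism that maps each small cube onto itself and fixes all other points. Thus $X_z=Z\circ A_z\in\mathcal G_\rho$.

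Condition (a) holds with $\varphi_l(t)=\tau^{\Hl}\cos\{(t_1-1/2)/\tau\}$, and $\sum_l\int_{I_l}\varphi_l^2\geq c\tau^{2\Hl}$. Condition (b) holds if $4nw^{2s\Hl+d}\leq\epsilon$. Take the largest $w$ satisfying this inequality for which $1/(2w)$ is an integer. Then \eqref{eq:red} gives a regret of at least $cw^{2s\Hl}\geq cn^{-\beta}$. Together with Step 3, this proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eff}]
We have $(\rho/N)^\gamma/\rho=(\rho^{-1/(2\omega)}/N)^\gamma$ and $n^{-\beta}/\rho=(\m^{-1}\rho^{-1/\beta}/N)^\beta$. Part (i) thus follows from Theorem \ref{th:minimax}(i) and $\cR^*\geq c\rho$.

In (ii), either $N\leq2\rho^{-1/(2\omega)}$, and then $\m+N/\rho\leq3\rho^{-1/\gamma}$, or $n\leq2\rho^{-1/\beta}$. In both cases $\Psi(\rho)\geq\rho/3$. Apply Theorem \ref{th:minimax}(ii) and $\cR^*\leq C\rho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
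The upper bound follows from Theorem \ref{th:oracle}(ii), Proposition \ref{prop:oracle}, and \eqref{eq:D} with $\rho=\kappa$. For the lower bound, the field given by Theorem \ref{th:minimax}(ii) with $\rho=\m^{-\gamma}$ has $\cR^*\geq c\m^{-\gamma}$ and regret at least $cn^{-\beta}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sheet}]
We have $|g(u,h)-g(u',h)|=|u-u'|^h$. For $h\in[1/\kappa,1-1/\kappa]$, the function $\partial_hg(u,h)$ is dominated by $C\min(|x|,2)|x|^{-h-1/2}(1+|\log|x||)$, so its norm is at most $C$.

For each $J$, encode $A$ and $(H_1,H_2)$ as in Step 1 of the proof of Proposition \ref{prop:net}, projecting the exponents on $[1/\kappa,1-1/\kappa]$. Encode $\sigma^2$ as in Step 2 of that proof. Each code defines a model through \eqref{eq:mfbs}. Add these models, at most $\exp(C\ell n\eta^2)$ of them, to $\Theta_J$. List each of them as many times as $\Theta_J$ had elements. The bound of Proposition \ref{prop:net} on $|\Theta_J|$, counted with multiplicity, still holds. The total weight of each added model satisfies $\log(1/\pi_\theta)\leq C\ell n\eta^2$.

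Choose $J$ with $n^{-\beta}\leq\eta^2\leq4n^{-\beta}$. By \eqref{eq:A}, applied to $A$ and to the exponents, the encoded map $F'$ satisfies $\sup_t|F(t)-F'(t)|\leq C\eta$. Lemma \ref{lem:kl} with $R=R'=0$ gives $D(\theta_0,\theta)\leq C\eta^2$. Theorem \ref{th:oracle}(i) then yields the first claim.

The eigenvalues of fractional Brownian motion with index $H$ on $[0,1]$ are of exact order $k^{-2H-1}$ \citep{Bronski}. The same holds on any subinterval, by scaling and stationarity of the increments, since the covariances then differ by an operator of rank at most two. Hence the undeformed sheet on a rectangle has eigenvalues of order $k^{-a_1}l^{-a_2}$, $k,l\geq1$, with $a_i=2H_i+1$.

The set $A(\cT)$ contains a rectangle and is contained in $[0,1]^2$. Restricting the domain decreases the eigenvalues, and a bi-Lipschitz change of variables alters them by bounded factors. Summing first over $k$, we get
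\[
\varrho(K)\asymp\sum_{k,l}\min\{k^{-a_1}l^{-a_2},1/\m\}\asymp\m^{1/a_1-1}\sum_{l\leq\m^{1/a_2}}l^{-a_2/a_1}+\m^{1/a_2-1},
\]
with constants depending on the field. By Proposition \ref{prop:oracle}, this gives the stated order of $\cR^*$. Finally, if $s>2$, then $sH_1/(sH_1+1)>2H_1/(2H_1+1)$. As $n\geq\m$, the regret is $o(\cR^*)$ uniformly in $N$.
\end{proof}

\section{Technical lemmas}

\begin{lemma}\label{lem:exp}
Let $p$ and $q$ be Gaussian densities on $\mathbb R^k$, with arbitrary means and with covariance matrices at least $I/\kappa$. Let $\Lambda=\log(p/q)$. For $0<\alpha\leq1/2$,
\[
\int p\,\exp\Big\{\alpha\Big(\frac{|\nabla\Lambda|^2}{16\kappa}-\Lambda\Big)\Big\}\leq1 .
\]
\end{lemma}

\begin{proof}
By Jensen's inequality it suffices to take $\alpha=1/2$. The precision matrices satisfy $\Omega_p+\Omega_q\preceq2\kappa I$. Hence $|\nabla\Lambda|^2\leq2\kappa Q$, where $Q=\nabla\Lambda^\top(\Omega_p+\Omega_q)^{-1}\nabla\Lambda$. It is thus enough to show that $\int\sqrt{pq}\,e^{Q/16}\leq1$.

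This integral is invariant under affine changes of variables. Diagonalizing both covariances at once makes it a product of one-dimensional integrals. So let $p=\mathcal N(0,1)$ and $q=\mathcal N(\nu,1/\mu)$. Then $Q=U^2$, with $U(z)=\{(\mu-1)z-\mu\nu\}/\sqrt{1+\mu}$. With $y=(\mu-1)^2/(\mu+1)^2$,
\[
-\log\int\sqrt{pq}=-\frac14\log(1-y)+\frac{\mu\nu^2}{4(1+\mu)}\geq\frac y4+\frac{\mu\nu^2}{4(1+\mu)} .
\]
The density proportional to $\sqrt{pq}$ is $\mathcal N(\mu\nu/(1+\mu),2/(1+\mu))$. Under it, $U$ is Gaussian with variance $2y\leq2$ and squared mean $4\mu^2\nu^2/(1+\mu)^3\leq\mu\nu^2/(1+\mu)$. Therefore
\[
\log\EE e^{U^2/16}=-\frac12\log\Big(1-\frac y4\Big)+\frac{(\EE U)^2}{16(1-y/4)}\leq\frac y6+\frac{\mu\nu^2}{12(1+\mu)}\leq-\log\int\sqrt{pq}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:kl}
Let $\theta$ be a model with $K_\theta(t,t')=\langle F(t),F(t')\rangle+R(t,t')$, where $F$ takes values in a real Hilbert space and $R$ is a covariance function. Let $v(t)=\sigma_\theta^2+R(t,t)$. Let $\theta'$ have such a decomposition $F',R',v'$ in the same space. Then
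\[
D(\theta,\theta')\leq C\big\{\|F-F'\|^2+\m\|R-R'\|^2+\|v-v'\|^2\big\}.
\]
\end{lemma}

\begin{proof}
Fix the design of one sheet. Write $\Sigma=\mathbf F\mathbf F^\top+\mathbf S$, where $\mathbf F$ has rows $F(t_i)$, and $\mathbf S$ has diagonal entries $v(t_i)$ and off-diagonal entries $R(t_i,t_{i'})$. Do the same for $\Sigma'$. The sum of the two Kullback--Leibler divergences between $\mathcal N(0,\Sigma)$ and $\mathcal N(0,\Sigma')$ is $\frac12|\Sigma'^{-1/2}(\Sigma-\Sigma')\Sigma^{-1/2}|_{\rm F}^2$, where $|\cdot|_{\rm F}$ is the Frobenius norm. Now
\[
\Sigma-\Sigma'=(\mathbf F-\mathbf F')\mathbf F^\top+\mathbf F'(\mathbf F-\mathbf F')^\top+(\mathbf S-\mathbf S').
\]
The operator norms of $\Sigma^{-1/2}\mathbf F$ and $\Sigma'^{-1/2}\mathbf F'$ are at most $1$, and those of $\Sigma^{-1/2}$ and $\Sigma'^{-1/2}$ are at most $\sqrt\kappa$. So the divergence is at most $4\kappa|\mathbf F-\mathbf F'|_{\rm F}^2+\kappa^2|\mathbf S-\mathbf S'|_{\rm F}^2$. Take expectations, using $f\leq\kappa$, $\EE M_1=\m$ and $\EE[M_1(M_1-1)]=\m^2$.
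\end{proof}

\begin{lemma}\label{lem:part}
Let $Z$ be as in Definition \ref{def}. For each integer $j\geq0$ there is a partition $\mathcal P_j$ of $[0,1]^d$ into at most $2^{d+j/\omega}$ boxes such that $\EE\{Z(u)-Z(u')\}^2\leq C4^{-j}$ for $u,u'$ in the same box. It is determined by $d2^{jd}$ integers between $0$ and $\kappa j+1$.
\end{lemma}

\begin{proof}
Cut $[0,1]^d$ into cubes of side $2^{-j}$. Cut the cube with center $u^0$ into boxes whose $i$th side is $2^{-\lceil j/H_i(u^0)\rceil}$. Each box has volume at least $2^{-d-j/\omega}$, which bounds their number. Within a cube, $|H_i(u)/H_i(u^0)-1|\leq C2^{-j}$. So for $u,u'$ in the same box,
\[
|u_i-u'_i|^{H_i(u)}\leq2^{-j+Cj2^{-j}}\leq C2^{-j},
\]
and \eqref{eq:reg} gives the claim.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Bachoc(2018)]{Bachoc} Bachoc, F. (2018). Asymptotic analysis of covariance parameter estimation for Gaussian processes in the misspecified case. \emph{Bernoulli}, 24:1531--1575.

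\bibitem[Baraud and Birg\'e(2014)]{BB} Baraud, Y. and Birg\'e, L. (2014). Estimating composite functions by model selection. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 50:285--314.

\bibitem[Barron and Cover(1991)]{BC} Barron, A. R. and Cover, T. M. (1991). Minimum complexity density estimation. \emph{IEEE Trans. Inform. Theory}, 37:1034--1054.

\bibitem[Baxter(1997)]{Baxter} Baxter, J. (1997). A Bayesian/information theoretic model of learning to learn via multiple task sampling. \emph{Machine Learning}, 28:7--39.

\bibitem[Bousquet and Elisseeff(2002)]{BE} Bousquet, O. and Elisseeff, A. (2002). Stability and generalization. \emph{J. Mach. Learn. Res.}, 2:499--526.

\bibitem[Bronski(2003)]{Bronski} Bronski, J. C. (2003). Small ball constants and tight eigenvalue asymptotics for fractional Brownian motions. \emph{J. Theoret. Probab.}, 16:87--100.

\bibitem[Cai and Yuan(2011)]{CY} Cai, T. T. and Yuan, M. (2011). Optimal estimation of the mean function based on discretely sampled functional data: phase transition. \emph{Ann. Statist.}, 39:2330--2355.

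\bibitem[Davidson and Szarek(2001)]{DS} Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol. I, 317--366. North-Holland.

\bibitem[Dubrule(1983)]{Dubrule} Dubrule, O. (1983). Cross validation of kriging in a unique neighborhood. \emph{Math. Geol.}, 15:687--699.

\bibitem[Gajardo et~al.(2021)]{GDM} Gajardo, A., Dai, X., and M\"uller, H.-G. (2021). Predictive distributions and the transition from sparse to dense functional data. arXiv:2109.02236.

\bibitem[Herbin(2006)]{Herbin} Herbin, E. (2006). From $N$ parameter fractional Brownian motions to $N$ parameter multifractional Brownian motions. \emph{Rocky Mountain J. Math.}, 36:1249--1284.

\bibitem[Ignatiadis and Wager(2019)]{IW} Ignatiadis, N. and Wager, S. (2019). Covariate-powered empirical Bayes estimation. arXiv:1906.01611.

\bibitem[Juditsky et~al.(2009)]{JLT} Juditsky, A. B., Lepski, O. V., and Tsybakov, A. B. (2009). Nonparametric estimation of composite functions. \emph{Ann. Statist.}, 37:1360--1404.

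\bibitem[Kassi et~al.(2023)]{KKP} Kassi, O., Klutchnikoff, N., and Patilea, V. (2023). Learning the regularity of multivariate functional data. arXiv:2307.14163.

\bibitem[Kassi and Wang(2024)]{KW} Kassi, O. and Wang, S. G. W. (2024). Structural adaptation and rate accelerated estimation in bivariate functional data. arXiv:2409.00817.

\bibitem[Kneip and Liebl(2020)]{KL} Kneip, A. and Liebl, D. (2020). On the optimal reconstruction of partially observed functional data. \emph{Ann. Statist.}, 48:1692--1717.

\bibitem[McSherry and Talwar(2007)]{MT} McSherry, F. and Talwar, K. (2007). Mechanism design via differential privacy. In \emph{48th IEEE Symposium on Foundations of Computer Science}, 94--103.

\bibitem[Opper and Vivarelli(1999)]{OV} Opper, M. and Vivarelli, F. (1999). General bounds on Bayes errors for regression with Gaussian processes. In \emph{Advances in Neural Information Processing Systems 11}.

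\bibitem[Putter and Young(2001)]{PY} Putter, H. and Young, G. A. (2001). On the effect of covariance function estimation on the accuracy of kriging predictors. \emph{Bernoulli}, 7:421--438.

\bibitem[Ramsay and Silverman(2005)]{RS} Ramsay, J. O. and Silverman, B. W. (2005). \emph{Functional Data Analysis}, 2nd edition. Springer.

\bibitem[Ritter(2000)]{Ritter} Ritter, K. (2000). \emph{Average-Case Analysis of Numerical Problems}. Lecture Notes in Mathematics 1733. Springer.

\bibitem[Robbins(1964)]{Robbins} Robbins, H. (1964). The empirical Bayes approach to statistical decision problems. \emph{Ann. Math. Statist.}, 35:1--20.

\bibitem[Stein(1999)]{Stein} Stein, M. L. (1999). \emph{Interpolation of Spatial Data: Some Theory for Kriging}. Springer.

\bibitem[Yan and Yao(2026)]{YY} Yan, S. and Yao, F. (2026). Functional principal component analysis: minimax optimality from sparse to dense designs and beyond. arXiv:2611.24228.

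\bibitem[Yao et~al.(2005)]{YMW} Yao, F., M\"uller, H.-G., and Wang, J.-L. (2005). Functional data analysis for sparse longitudinal data. \emph{J. Amer. Statist. Assoc.}, 100:577--590.

\bibitem[Zhang(2006)]{Zhang} Zhang, T. (2006). From $\varepsilon$-entropy to KL-entropy: analysis of minimum information complexity density estimation. \emph{Ann. Statist.}, 34:2180--2210.

\end{thebibliography}

\end{document}
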